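# A first-order proof of the convergence of natural $p$-means in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos, Manfredi, Ricciotti and Stroffolini proved that, for $2\le p<\infty$, the natural $p$-mean approximations converge uniformly to the solution of the $p$-Laplace Dirichlet problem in exterior corkscrew domains of the Heisenberg group. We give a short, elementary proof. It uses no asymptotic expansion of the mean, no discrete barrier and no iteration over scales, and it obtains convergence without the viscosity comparison principle. It works for all $1<p<\infty$, and so also settles the range $1<p<2$ left open by those authors.

## 1. Statement and background

The Heisenberg group $\mathbb H$ is $\mathbb R^3$ with the product
$$xy=\big(x_1+y_1,\ x_2+y_2,\ x_3+y_3+\tfrac12(x_1y_2-x_2y_1)\big).$$
We have $x^{-1}=-x$, and left and right translations preserve Lebesgue measure. The dilations, the Korányi gauge and the Korányi metric are
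$$\delta_tx=(tx_1,tx_2,t^2x_3),\qquad \rho(x)=\big((x_1^2+x_2^2)^2+16x_3^2\big)^{1/4},\qquad d(x,y)=\rho(x^{-1}y).$$
Write $B(x,r)$ for the open $d$-balls and $B=B(0,1)$, so that $B(x,r)=x\,\delta_rB$. The norm $|\cdot|$ and the words *Lipschitz* and *convex* are always Euclidean.

Fix $1<p<\infty$. For a scalar or vector $\xi$, put $J(\xi)=|\xi|^{p-2}\xi$, with $J(0)=0$. This map is odd, continuous and strictly monotone. Let
$$X_1=\partial_1-\tfrac{x_2}2\partial_3,\qquad X_2=\partial_2+\tfrac{x_1}2\partial_3,\qquad \nabla_H=(X_1,X_2),$$
$$\operatorname{div}_HZ=X_1Z_1+X_2Z_2,\qquad \Delta_p\phi=\operatorname{div}_HJ(\nabla_H\phi).$$

A continuous function $u$ is a *viscosity subsolution* if $\Delta_p\phi(a)\ge0$ whenever $\phi\in C^2$, $\nabla_H\phi(a)\ne0$, and $u-\phi$ has a strict local maximum at $a$. It is a *viscosity solution* if both $u$ and $-u$ are viscosity subsolutions. The normalized operator $\Delta_p^N\phi=|\nabla_H\phi|^{2-p}\Delta_p\phi$ gives the same definition.

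The *natural $p$-mean* $\mu_p(v,\varepsilon)(x)$ of a bounded measurable function $v$ is the number $\lambda$ that minimizes $\int_{B(x,\varepsilon)}|v-\lambda|^p$. By differentiation, it is the unique root of
$$\int_{B(x,\varepsilon)}J(v-\lambda)=0. \tag{1}$$

Let $\Omega\subset\mathbb H$ be bounded and open, and let $g\in C(\partial\Omega)$. Let $G$ be any continuous extension of $g$ to the compact strip $\{x\notin\Omega: d(x,\Omega)\le1\}$. By Tietze's theorem we may regard $G$ as a bounded continuous function on $\mathbb H$. For $0<\varepsilon<1$, let $u_\varepsilon$ be the bounded measurable solution of
$$u_\varepsilon=\mu_p(u_\varepsilon,\varepsilon)\ \text{ in }\Omega,\qquad u_\varepsilon=G\ \text{ in }\mathbb H\setminus\Omega. \tag{2}$$
Its existence and uniqueness are known [MS]. We recover them in Remark 1 and Lemma 1.

We assume:

**(C)** For each $y\in\partial\Omega$ there are $\kappa\in(0,1)$ and arbitrarily small $r>0$ such that $B(y,r)\setminus\Omega$ contains a ball $B(q,\kappa r)$.

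The exterior corkscrew condition asks for this with a single $\kappa$, for all $y$ and all small $r$. It therefore implies (C).

> **Theorem.** Let $1<p<\infty$ and assume (C). As $\varepsilon\to0$, the functions $u_\varepsilon$ converge uniformly on $\overline\Omega$ to a function $u\in C(\overline\Omega)$. The limit is a viscosity solution of $-\Delta_p^Nu=0$ in $\Omega$, and $u=g$ on $\partial\Omega$.

By Bieske [B], this Dirichlet problem has at most one viscosity solution in $C(\overline\Omega)$. Thus $u$ is "the solution" in the statement of [DMRS]. This is our only use of [B]; it plays no part in the proof of the Theorem.

### Previous results

Natural $p$-means were introduced by Ishiwata, Magnanini and Wadade [IMW]. Manfredi and Stroffolini [MS] proved convergence in Lipschitz domains of $\mathbb R^n$, and in $\mathbb H$ when $\Omega$ is the Euclidean unit ball. Related Euclidean results are in [CIMW, dTL, dTMP], and tug-of-war means in $\mathbb H$ are treated in [LMR].

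The best result I know for (2) is that of Domokos, Manfredi, Ricciotti and Stroffolini [DMRS, Theorem 1.12]. It is the Theorem above for $p\ge2$ under the exterior corkscrew condition. (References to [DMRS] are to the arXiv version.) Their proof, the only one I know, has five stages:

1. an expansion of $\mu_p$ with error $O(\varepsilon^3)$, which is where $p\ge2$ is needed;
2. discrete sub- and supersolutions, built by perturbing smooth $p$-harmonic functions using calculations from [LMR];
3. convergence for $p$-harmonic data with nonvanishing horizontal gradient;
4. an iteration over shrinking annuli at the boundary, adapted from [dTMP];
5. the Barles–Souganidis argument [BS] and the viscosity comparison principle [B].

### What is new

We replace all five stages by two observations.

* Equation (1) has a weak form involving only first differences. After a sup-convolution these differences converge almost everywhere, so dominated convergence produces Lipschitz weak subsolutions of the $p$-Laplace equation. Comparison for such functions is elementary.
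* Near a boundary point $y$, and for $c>g(y)$, the function $\max(u_\varepsilon,c)$ is a subsolution *across* $\partial\Omega$. We may therefore let $\varepsilon\to0$ first, and then obtain the boundary value from one comparison on an annulus.

Zeros of the horizontal gradient cause no difficulty in this argument. That matters in $\mathbb H$: the horizontal gradient of a radial barrier vanishes on the vertical axis, where the hypothesis of stage 3 fails. The range $1<p<2$ and the weaker assumption (C) require no extra work.

The individual tools are classical. We use half-relaxed limits as in [BS], nonlocal integration by parts as in [AMRT], and the truncation of subsolutions familiar from potential theory. Sup-convolution was applied to subsolutions in [JLS] and adapted to Carnot groups by Wang [W]. Julin and Juutinen [JJ] used it, with second derivatives, to pass from viscosity solutions to weak solutions.

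## 2. Elementary preliminaries

### The discrete equation

For a bounded measurable function $v$ on $\mathbb H$, define
$$Q_\varepsilon v(x,z)=\frac{v(x\,\delta_\varepsilon z)-v(x)}{\varepsilon},\qquad L_\varepsilon v(x)=\int_BJ\big(Q_\varepsilon v(x,z)\big)\,dz.$$
By (1), the equation in (2) says that $L_\varepsilon u_\varepsilon=0$ at every point of $\Omega$.

The map $(x,z)\mapsto(x\,\delta_\varepsilon z,-z)$ preserves measure on $\mathbb H\times B$ and reverses the sign of $Q_\varepsilon v$. Hence, for bounded measurable $\varphi$ with bounded support,
$$\int_{\mathbb H}\int_BJ(Q_\varepsilon v)\,Q_\varepsilon\varphi\,dz\,dx=-\frac2\varepsilon\int_{\mathbb H}\varphi\,L_\varepsilon v\,dx. \tag{3}$$

**Lemma 1.** *If $L_\varepsilon v\ge0\ge L_\varepsilon w$ in $\Omega$ and $v\le w$ outside $\Omega$, then $v\le w$ everywhere. In particular, (2) has at most one solution, and $|u_\varepsilon|\le\sup|G|$.*

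*Proof.* For $\varphi=(v-w)_+$, identity (3) gives
$$\iint\big(J(Q_\varepsilon v)-J(Q_\varepsilon w)\big)\,Q_\varepsilon\varphi\le0.$$
The integrand is positive wherever $Q_\varepsilon\varphi\neq0$, so $Q_\varepsilon\varphi=0$ a.e. Thus, for some $h\ne0$, we have $\varphi(xh)=\varphi(x)$ for a.e. $x$. Since $h^n=nh\to\infty$ and $\varphi$ has bounded support, $\varphi=0$ a.e. If now $v(x)>w(x)$ at some point, then $x\in\Omega$ and $L_\varepsilon v(x)<L_\varepsilon w(x)$, a contradiction. The bound on $u_\varepsilon$ follows by comparison with constants. ∎

### Weak subsolutions

Let $D$ be bounded and open. In this paper, a *weak subsolution* in $D$ is a Lipschitz function $V$ on $\overline D$ such that
$$\int_DJ(\nabla_HV)\cdot\nabla_H\varphi\le0\qquad\text{for all }0\le\varphi\in C_c^\infty(D). \tag{4}$$
By mollification, (4) extends to nonnegative Lipschitz $\varphi$ with compact support in $D$. We call $W$ a *weak supersolution* if $-W$ is a weak subsolution.

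**Lemma 2.** *Let $V$ be a weak subsolution and $W$ a weak supersolution in $D$. If $V\le W$ on $\partial D$, then $V\le W$ in $D$.*

*Proof.* For $t>0$, testing with $\varphi=(V-W-t)_+$ gives
$$\int_{\{\varphi>0\}}\big(J(\nabla_HV)-J(\nabla_HW)\big)\cdot(\nabla_HV-\nabla_HW)\le0.$$
By strict monotonicity, $\nabla_H\varphi=0$ a.e. Hence $\int\varphi=-\int x_1X_1\varphi=0$, so $\varphi=0$. Let $t\to0$. ∎

### The radial solution

We recall the radial solution of [CDG] and verify it directly.

**(R)** *If $\psi'(t)$ is a constant multiple of $t^{-3/(p-1)}$, then $\psi(d(q,\cdot))$ is a weak sub- and supersolution in every annulus $\{r_1<d(q,\cdot)<r_2\}$ with $0<r_1<r_2<\infty$.*

By left invariance and homogeneity, we may take $q=0$ and the constant equal to $1$. Put $s=x_1^2+x_2^2$ and $Z=(sx_1-4x_2x_3,\ sx_2+4x_1x_3)$. Then
$$\nabla_H\rho=\rho^{-3}Z,\qquad |Z|^2=s\rho^4,\qquad \operatorname{div}_HZ=6s,\qquad Z\cdot\nabla_Hs=2s^2.$$
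Off the axis $\{s=0\}$, the field $J(\nabla_H\psi(\rho))=s^{(p-2)/2}\rho^{-p-4}Z$ therefore has horizontal divergence
$$s^{p/2}\rho^{-p-4}\big(6+(p-2)-(p+4)\big)=0.$$
The field is bounded on the annulus. Integrating by parts outside the cylinder $\{s\le t^2\}$ thus leaves a boundary term $O(t)$, and letting $t\to0$ proves (R).

## 3. Passing to the limit

For a uniformly bounded family $(v_\varepsilon)_{0<\varepsilon<1}$ of functions on $\mathbb H$, set
$$\overline v(x)=\limsup_{\varepsilon\to0,\ x'\to x}v_\varepsilon(x'),\qquad \underline v(x)=\liminf_{\varepsilon\to0,\ x'\to x}v_\varepsilon(x'),$$
where $x'=x$ is allowed. These functions are upper and lower semicontinuous, respectively.

**Lemma 3.** *Let $D\Subset O$ be open sets. Let $v_\varepsilon:\mathbb H\to[-M,M]$ be measurable, with $L_\varepsilon v_\varepsilon\ge0$ in $O$.*

*(a) Let $a\in D$, and let $f\in C(\partial D)$ satisfy $\overline v<f$ on $\partial D$. Then there is a weak subsolution $V$ in $D$ with $V\le f$ on $\partial D$ and $V(a)\ge\overline v(a)$.*

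*(b) If $W$ is a weak supersolution in $D$ and $\overline v\le W$ on $\partial D$, then $\overline v\le W$ in $D$.*

*Proof.* For (b), apply (a) with $f=W+\eta$, use Lemma 2, and let $\eta\downarrow0$. It remains to prove (a).

**Sup-convolution.** By compactness, there is $\tau\in(0,1)$ such that, whenever $|h|\le\tau$ and $\varepsilon\le\tau$,
$$h\overline D\subset O\qquad\text{and}\qquad v_\varepsilon(hx)\le f(x)\ \text{ for all }x\in\partial D.$$
Indeed, if the second property failed for every $\tau$, a limit point $x\in\partial D$ would satisfy $\overline v(x)\ge f(x)$. For $\varepsilon\le\tau$ and $k=2M/\tau^2$, define
$$V_\varepsilon(x)=\sup_{h\in\mathbb H}\big\{v_\varepsilon(hx)-k|h|^2\big\}=\sup_{y\in\mathbb H}\big\{v_\varepsilon(y)-k|yx^{-1}|^2\big\}.$$
Then $v_\varepsilon\le V_\varepsilon\le M$. Terms with $|h|>\tau$ are at most $-M$ and can be omitted, so $V_\varepsilon\le f$ on $\partial D$.

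Fix an open Euclidean ball $E\supset\overline D$. For $x\in E$, the second supremum can be restricted to a fixed bounded set of $y$. The polynomials $x\mapsto k|yx^{-1}|^2$ then have uniformly bounded Hessians on $E$. A supremum of convex functions is convex, so for some $C$ independent of $\varepsilon$,
$$V_\varepsilon+C|\cdot|^2\ \text{ is convex in }E. \tag{5}$$

Next, let $x\in D$ and $|h|\le\tau$. Since $V_\varepsilon(x\,\delta_\varepsilon z)\ge v_\varepsilon(hx\,\delta_\varepsilon z)-k|h|^2$, we have
$$\int_BJ\Big(\frac{V_\varepsilon(x\,\delta_\varepsilon z)-[v_\varepsilon(hx)-k|h|^2]}{\varepsilon}\Big)\,dz\ \ge\ (L_\varepsilon v_\varepsilon)(hx)\ \ge\ 0.$$
Letting the square bracket tend to its supremum $V_\varepsilon(x)$ gives
$$L_\varepsilon V_\varepsilon\ge0\quad\text{in }D. \tag{6}$$

**Compactness.** Choose $\varepsilon_j\to0$ and $a_j\to a$ with $v_{\varepsilon_j}(a_j)\to\overline v(a)$, and write $V_j=V_{\varepsilon_j}$. Uniformly bounded convex functions on $E$ are equi-Lipschitz on compact subsets. By (5), so are the $V_j$. Along a subsequence they converge, locally uniformly in $E$, to a locally Lipschitz function $V$. We have $V\le f$ on $\partial D$ and $V(a)=\lim V_j(a_j)\ge\overline v(a)$.

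**Convergence of first differences.** By Rademacher's theorem, $V$ is differentiable at almost every $x\in D$. Fix such an $x$, let $z\in B$, and put $z'=(z_1,z_2)$. The group law gives $x\,\delta_{\varepsilon_j}z=x+\varepsilon_je_j$, where
$$e_j=e+(0,0,\varepsilon_jz_3),\qquad e=z_1X_1(x)+z_2X_2(x).$$
Put $F_j=V_j+C|\cdot|^2$ and $F=V+C|\cdot|^2$. For small $t>0$ and $\varepsilon_j<t$, convexity gives
$$\frac{F_j(x)-F_j(x-te_j)}t\ \le\ Q_{\varepsilon_j}F_j(x,z)\ \le\ \frac{F_j(x+te_j)-F_j(x)}t.$$
Letting $j\to\infty$ and then $t\to0$ shows that the middle term tends to $\nabla F(x)\cdot e$. Subtracting the smooth part $C|\cdot|^2$, we obtain
$$Q_{\varepsilon_j}V_j(x,z)\longrightarrow\nabla V(x)\cdot e=\nabla_HV(x)\cdot z'. \tag{7}$$

**The weak inequality.** Let $0\le\varphi\in C_c^\infty(D)$. By (3) and (6),
$$\iint J(Q_{\varepsilon_j}V_j)\,Q_{\varepsilon_j}\varphi\le0.$$
For large $j$, the integrands vanish for $x$ outside a fixed compact subset of $D$. They are uniformly bounded, by the equi-Lipschitz property. So (7) and dominated convergence give
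$$\int_D\int_BJ(\nabla_HV\cdot z')\,(\nabla_H\varphi\cdot z')\,dz\,dx\le0. \tag{8}$$
Finally,
$$\int_BJ(\xi\cdot z')\,z'\,dz=\Big(\int_B|z_1|^p\,dz\Big)J(\xi)\qquad\text{for all }\xi\in\mathbb R^2.$$
For $\xi=(t,0)$ this follows from the symmetry $z_2\mapsto-z_2$. The general case follows because $B$ is invariant under rotations of $z'$. Thus (8) is (4), and $V$ is a weak subsolution. ∎

## 4. Proof of the Theorem

By Lemma 1 the family $(u_\varepsilon)$ is uniformly bounded, so $\underline u\le\overline u$ are finite. Note that $-u_\varepsilon$ solves (2) with datum $-G$.

### Step 1: $\overline u=\underline u=g$ on $\partial\Omega$

By symmetry, it suffices to prove $\overline u(y)\le g(y)$ for $y\in\partial\Omega$. Suppose instead that $g(y)<c<m:=\overline u(y)$. With $\kappa$ as in (C), let $\psi$ be the increasing function as in (R) with $\psi(\kappa/2)=0$ and $\psi(2)=1$. Since $\psi(1)<1$, we can fix $m'>m$ such that
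$$c+(m'-c)\,\psi(1)<m. \tag{9}$$
By (C), the continuity of $G$ and the upper semicontinuity of $\overline u$, there are $r>0$ and $q$ with
$$B(q,\kappa r)\subset B(y,r)\setminus\Omega,\qquad G<c\ \text{ and }\ \overline u<m'\ \text{ in }O:=B(y,4r).$$

Let $v_\varepsilon=\max(u_\varepsilon,c)$. Then $L_\varepsilon v_\varepsilon(x)\ge0$ at every $x\in O$:

* If $u_\varepsilon(x)\le c$, then $v_\varepsilon$ has a global minimum at $x$.
* If $u_\varepsilon(x)>c$, then $x\in\Omega$, and $v_\varepsilon\ge u_\varepsilon$ with equality at $x$. Hence $L_\varepsilon v_\varepsilon(x)\ge L_\varepsilon u_\varepsilon(x)=0$.

Moreover $\overline v=c$ in $B(q,\kappa r)$, $\overline v\le m'$ in $O$, and $\overline v(y)=m$. In particular $\kappa r\le d(q,y)<r$. So the annulus
$$D=\{\kappa r/2<d(q,\cdot)<2r\}$$
contains $y$, and $D\Subset O$ by the triangle inequality. By (R), the function
$$W=c+(m'-c)\,\psi\big(d(q,\cdot)/r\big)$$
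is a weak supersolution in $D$. It equals $c$ on the inner sphere and $m'$ on the outer sphere, so $\overline v\le W$ on $\partial D$. Lemma 3(b) gives
$$m=\overline v(y)\le W(y)\le c+(m'-c)\,\psi(1),$$
which contradicts (9).

### Step 2: uniform convergence

Fix $a\in\Omega$ and $\eta>0$. The set
$$K=\{x\in\overline\Omega:\ \overline u(x)\ge G(x)+\eta\ \text{ or }\ \underline u(x)\le G(x)-\eta\}$$
is compact by semicontinuity, and it lies in $\Omega$ by Step 1. Choose an open set $D$ with $K\cup\{a\}\subset D\Subset\Omega$.

Apply Lemma 3(a), with $O=\Omega$, to $u_\varepsilon$ with $f=G+\eta$, and to $-u_\varepsilon$ with $f=-G+\eta$. We obtain weak subsolutions $V$ and $\widetilde V$ in $D$ with
$$V(a)\ge\overline u(a),\qquad \widetilde V(a)\ge-\underline u(a),\qquad V\le2\eta-\widetilde V\ \text{ on }\partial D.$$
By Lemma 2,
$$\overline u(a)-\underline u(a)\le V(a)+\widetilde V(a)\le2\eta.$$

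Hence $\overline u=\underline u=:u$ on $\overline\Omega$. This function is continuous, being both upper and lower semicontinuous. Whenever $\varepsilon_j\to0$ and $a_j\to a$ in $\overline\Omega$, we now have $u_{\varepsilon_j}(a_j)-u(a_j)\to0$. Since $\overline\Omega$ is compact, $u_\varepsilon\to u$ uniformly on $\overline\Omega$.

### Step 3: the equation

Let $\phi\in C^2$ and $a\in\Omega$, with $\nabla_H\phi(a)\ne0$, and let $u-\phi$ have a strict local maximum at $a$. We may assume $u(a)=\phi(a)$.

Suppose $\Delta_p\phi(a)<0$. On a small ball $D\Subset\Omega$ centred at $a$ we have $\nabla_H\phi\neq0$ and $\Delta_p\phi<0$, and $u\le\phi-\eta$ on $\partial D$ for some $\eta>0$. Integration by parts shows that $\phi-\eta$ is a weak supersolution in $D$. Lemma 3(b) then gives $u(a)\le\phi(a)-\eta$, a contradiction.

Thus $u$ is a viscosity subsolution, and by symmetry so is $-u$. The Theorem is proved. ∎

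## 5. Two remarks

**Remark 1 (existence of $u_\varepsilon$).** By (1), $\mu_p(w,\varepsilon)(x)>t$ if and only if $\int_{B(x,\varepsilon)}J(w-t)>0$. Hence the mean is measurable in $x$ and monotone in $w$. Set $w_n=G$ outside $\Omega$. In $\Omega$, set $w_0=\inf G$ and $w_{n+1}=\mu_p(w_n,\varepsilon)$. The sequence is nondecreasing and bounded above by $\sup G$. By dominated convergence in (1), its limit solves (2).

**Remark 2 (the variational solution).** If the Dirichlet problem is understood in the weak sense, the limit can be identified without [B]. Let $U\in C(\overline\Omega)$ be a distributional solution of $\Delta_pU=0$, with $\nabla_HU\in L^p_{\rm loc}(\Omega)$ and $U=g$ on $\partial\Omega$. Compactly supported horizontal Sobolev functions are admissible test functions, by group mollification. So the proofs of Lemmas 2 and 3(b) apply with $W=\pm U+\eta$. Use them for $\pm u_\varepsilon$ on an open set $D\Subset\Omega$ containing $\{|u-U|\ge\eta\}$. This gives $|u-U|\le\eta$ for every $\eta>0$, so $u=U$.
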